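\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\epsilon}
\def\d{\delta}
\def\bR{\mathbf{R}}
\def\bP{\mathbf{P}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\size}{size}

\title[A barrier for rational function progressions]{A barrier to PET induction for rational function progressions over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

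\begin{abstract}
Hong and Lim bounded averages along three-term rational function progressions in $\F_p$ by a Gowers norm, using an algebraic version of PET induction. They posed the problem of extending this method to longer progressions.

We show that the method does not extend to general progressions of four terms, in the following sense. An argument of this kind produces a sum-of-squares certificate whose size is bounded independently of $p$. We exhibit three linearly independent rational functions of degree $2$ for which no nontrivial bound by a Gowers norm of any order has a certificate of bounded size. The obstruction comes from valuations on fields of characteristic zero. For the same progression we prove by other means that a weak bound of this kind is true, so the Cauchy--Schwarz method is incomplete for rational function progressions.
\end{abstract}

\maketitle
\tableofcontents

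\section{Introduction}

\subsection{Rational function progressions over finite fields}

Let $\bR=(R_0,\dots,R_k)$ be a tuple of rational functions over $\Q$ and let $p$ be a large prime. The progressions $x+R_0(y),\dots,x+R_k(y)$ in a subset of $\F_p$ are counted by the average
\begin{equation}\label{Lambda}
\Lambda_{\bR}(f):=\E_{x,y}\,f(x+R_0(y))\cdots f(x+R_k(y)),
\end{equation}
where the poles are omitted. Bourgain and Chang \cite{BC} obtained asymptotic formulas for $\bR=(0,y,y^2)$ and $\bR=(0,y,1/y)$, and asked about more general polynomials and rational functions. For linearly independent polynomials, the three-term case is due to Peluse \cite{Pel18} and to Dong, Li and Sawin \cite{DLS}, and the general case to Peluse \cite{Pel19} (see He and Shao \cite{HS} for higher dimensions). The first step in the general case is to bound (\ref{Lambda}) by a Gowers norm of $f$. This is done with the PET induction of Bergelson \cite{Ber}, which consists of boundedly many applications of the Cauchy--Schwarz inequality.

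Taking differences does not simplify a rational function, so the usual PET induction does not terminate. For three terms, Hong and Lim \cite{HL} found a replacement, which they call \emph{algebraic geometry PET induction}: one applies the Cauchy--Schwarz inequality three times and then counts the points of an auxiliary variety. Lim \cite{Lim} extended it to corners. In \cite[Section 1.1]{HL} the authors pose the problem of generalizing their induction to longer progressions. Hong \cite{Hong} later handled a special multidimensional family, and observed that the known techniques appear to stop at three terms.

In this paper we give a negative answer to the problem of Hong and Lim. Since the problem concerns a method, we first need to say what the method produces. Let $G$ be a finite set. Every real-valued function $P$ of $f\in\{\pm1\}^G$ has a unique expansion
$$P(f)=\sum_{S\subseteq G}\widehat P(S)f^S,\qquad f^S:=\prod_{x\in S}f(x).$$
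We call $P$ an \emph{expression} and set $\Vert P\Vert:=\sum_S\vert\widehat P(S)\vert$. An average of products of values of $f$, such as (\ref{Lambda}), is an expression of norm at most $1$.

\begin{defn}[Certificates]\label{cert}
A \emph{certificate} for an expression $P$ is an identity $P=\sum_jQ_j^2$ with finitely many expressions $Q_j$. Its \emph{size} is $\sum_j\Vert Q_j\Vert^2$. We write $\size(P)\in[0,\infty]$ for the infimum of the sizes of all certificates for $P$.
\end{defn}

There is no restriction on the degrees of the $Q_j$, and they need not have any algebraic structure. A bounded number of applications of the Cauchy--Schwarz inequality to averages, combined with changes of variables and with estimates for point counts, yields a certificate whose size is bounded independently of $p$ (see Section \ref{s:calc}). In particular this is true of the argument of Hong and Lim. We verify in Proposition \ref{three} that if $1,F,G$ are linearly independent, then for every $\e>0$ there exists $C>0$ with
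\begin{equation}\label{threeintro}
\size\bigl(\e+C\Vert f\Vert_{U^2}^4-\Lambda_{(0,F,G)}(f)\bigr)=O_{F,G,\e}(1)\quad\text{for all large }p.
\end{equation}

Our main result says that for four terms, one can not even improve the trivial bound $\Lambda_{\bR}(f)\leq1$ in this way. Let
\begin{equation}\label{Rstar}
\bR_*:=\Bigl(0,\ \frac{2y}{y^2-1},\ y+\frac1{y+1},\ y+\frac1{y-1}\Bigr).
\end{equation}
The last three entries and the constant $1$ are linearly independent over $\Q$.

\begin{thm}[Failure of PET induction for four terms]\label{main}
For every integer $s\geq1$ and all $C,\e>0$, we have that
$$\size\bigl(1-\e+C\Vert f\Vert_{U^s}^{2^s}-\Lambda_{\bR_*}(f)\bigr)\to\infty\quad\text{as }p\to\infty.$$
\end{thm}

The same conclusion holds for every progression whose poles satisfy a parity condition, and with the Gowers norm replaced by any finite combination of weighted polynomial averages (Theorem \ref{main2}). It also applies to progressions of every greater length (Remark \ref{longer}).

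Theorem \ref{main} would say nothing about the method if the inequalities in question were all false. This is not the case.

\begin{thm}[A true inequality without bounded certificates]\label{true}
For every prime $p\geq7$ and every $f\colon\F_p\to\{\pm1\}$, we have that
$$\Lambda_{\bR_*}(f)\leq1-\frac1{50}+\Vert f\Vert_{U^1}^2.$$
\end{thm}

Cauchy--Schwarz arguments were formalized by Razborov \cite{Raz} for dense graphs, and by Manners \cite{Man} for systems of linear forms. For graphs, Hatami and Norine \cite{HN} found true inequalities which are not sums of squares. However, Lov\'asz and Szegedy \cite{LS} showed that every true linear inequality between homomorphism densities is a sum of squares up to an arbitrarily small error. Theorems \ref{main} and \ref{true} show that the analogue of this last statement fails for rational function progressions.

We stress that we do not decide whether $\Lambda_{\bR_*}$ satisfies the expected asymptotic formula. Theorem \ref{main} excludes only the proofs which give certificates of bounded size. Also, our argument uses compactness and gives no rate. This leaves the following questions.

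\begin{ques}
How fast does the size in Theorem \ref{main} grow with $p$?
\end{ques}

\begin{ques}
Which progressions of four or more terms admit certificates of bounded size as in (\ref{threeintro}), with some $U^s$-norm in place of the $U^2$-norm?
\end{ques}

\subsection{Strategy of the proof}

We construct a linear functional on expressions which imitates a Gowers uniform function $f$ whose product along every progression is $1$. It sends $f^S$ to $1$ if $S$ is a symmetric difference of few progressions, and to $0$ otherwise. Functionals of this type were introduced by Grigoriev \cite{Gri} and Schoenebeck \cite{Sch} for systems of parity equations, where expansion of the system is used to limit what can be derived. Here we use valuations for that purpose.

In Section \ref{s:alg}, we work over a field of characteristic zero. If $\cO$ is a valuation ring containing $\Q$, then at most one of $y$, $1/(y-1)$ and $1/(y+1)$ lies outside $\cO$. Hence the four points of a progression (\ref{Rstar}) fall into pairs modulo $\cO$. On the other hand, some valuation ring separates all the vertices of a generic parallelepiped. So a generic parallelepiped is not a symmetric difference of progressions. The field $\F_p$ has no nontrivial valuation, but by compactness the conclusion survives there for symmetric differences of bounded length. The use of an extended valuation in a parity argument is in the spirit of Monsky \cite{Mon}.

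In Section \ref{s:calc}, we record the rules for certificates and prove (\ref{threeintro}). In Section \ref{s:pos}, we show that our functional is almost nonnegative on any certificate of bounded size, once the meaning of ``few'' is chosen by the Pigeonhole Principle. We combine these facts in Section \ref{s:proof} to prove Theorem \ref{main}. In Section \ref{s:true}, we prove Theorem \ref{true} using the self-correction argument of Blum, Luby and Rubinfeld \cite{BLR}, in the form given by Kaufman and Sudan \cite{KS}. The results which we quote are stated in Appendix \ref{s:app}.

\subsection{Definitions and notations}

\begin{conv}
We allow the $R_i$ to be vector-valued, so that $R_i\in\Q(y)^D$ for some $D\geq1$, and $f$ is defined on $G=\F_p^D$. We fix a representation $R_i=A_i/q$ with $A_i\in\Z[y]^D$ and $0\neq q\in\Z[y]$. An element $y$ of a field is \emph{admissible} if $q(y)\neq0$. All sums and averages in $y$ are over admissible elements. For $\bR_*$ we take $q=y^2-1$.
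\end{conv}

\begin{itemize}
\item $\E_{x\in X}$ denotes the average over a finite set $X$.
\item For real-valued $f$, the Gowers norms are given by
$$\Vert f\Vert_{U^s}^{2^s}:=\E_{x,h_1,\dots,h_s\in G}\prod_{\omega\in\{0,1\}^s}f(x+\omega_1h_1+\dots+\omega_sh_s).$$
In particular, $\Vert f\Vert_{U^1}^2=(\E_xf(x))^2$.
\item We write $S+S'$ for the symmetric difference of two finite sets, and $[v]$ for the set $\{v\}$. Thus $f^Sf^{S'}=f^{S+S'}$, and $[v_1]+\dots+[v_m]$ is the set of points occurring an odd number of times among $v_1,\dots,v_m$.
\item A subring $\cO$ of a field $K$ is a \emph{valuation ring} of $K$ if $y\in\cO$ or $1/y\in\cO$ for every nonzero $y\in K$. Such a ring has a unique maximal ideal.
\item A \emph{polynomial pattern} is a tuple $\bP=(P_1,\dots,P_r)$, $r\geq1$, of elements of $\Z[z_1,\dots,z_n]^D$ such that $P_i-P_j$ is non-constant for all $i\neq j$. For a weight $w\colon\F_p^n\to\R$, denote
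$$N_{\bP,w}(f):=\E_{z\in\F_p^n}\,w(z)f(P_1(z))\cdots f(P_r(z)).$$
Note that $\Vert f\Vert_{U^s}^{2^s}$ has this form with $w=1$.
\end{itemize}

\section{Algebraic structures for progressions}\label{s:alg}

\subsection{Balanced progressions}

\begin{defn}[Balanced tuples]
For $\alpha\in\C\cup\{\infty\}$, write $i\sim_\alpha j$ if no coordinate of $R_i-R_j$ has a pole at $\alpha$. This is an equivalence relation on $\{0,\dots,k\}$. We say that $\bR$ is \emph{balanced} if for every $\alpha$, every class of $\sim_\alpha$ has even cardinality.
\end{defn}

\begin{ex}\label{exstar}
Let $a=y$, $b=1/(y-1)$ and $c=1/(y+1)$. Then
$$\bR_*=(0,\ b+c,\ a+c,\ a+b).$$
The classes are $\{0,1\},\{2,3\}$ at $\alpha=\infty$; they are $\{0,2\},\{1,3\}$ at $\alpha=1$; and they are $\{0,3\},\{1,2\}$ at $\alpha=-1$. At any other point there is a single class. So $\bR_*$ is balanced. Since $a,b,c$ have distinct poles, $1,a,b,c$ are linearly independent over $\Q$, and hence so are $1,b+c,a+c,a+b$.
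\end{ex}

\begin{ex}
The tuple $(0,y,1/y,y+1/y)$ is balanced. So is the tuple $((0,0),$ $(y,0),$ $(0,1/y),$ $(y,1/y))$, which describes the axis-parallel rectangles of area $1$.
\end{ex}

\begin{defn}[Length]
Let $K$ be a field. A \emph{progression} in $K^D$ is a set of the form
$$[x+R_0(y)]+\dots+[x+R_k(y)]$$
with $x\in K^D$ and $y\in K$ admissible. The \emph{length} $\ell_K(S)$ of a finite set $S\subseteq K^D$ is the least number of progressions whose sum is $S$. We set $\ell_K(S)=\infty$ if $S$ is not a sum of progressions.
\end{defn}

Clearly $\ell_K(\emptyset)=0$ and $\ell_K(S+S')\leq\ell_K(S)+\ell_K(S')$. So $\ell_K(S+S')$ is a distance between $S$ and $S'$, which may take the value $\infty$.

\subsection{Valuations}

\begin{lem}[Parity in cosets]\label{parity}
Let $\bR$ be balanced, $K$ be a field of characteristic zero, and $\cO$ be a valuation ring of $K$ containing $\Q$. If $\ell_K(S)<\infty$, then every coset of $\cO^D$ in $K^D$ contains an even number of points of $S$.
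\end{lem}

\begin{proof}
The conclusion is preserved under symmetric differences. So we may assume that $S$ is the progression given by $x$ and $y$. Let $\kappa\supseteq\Q$ be the residue field of $\cO$. Let $\bar y\in\kappa$ be the residue of $y$ if $y\in\cO$, and let $\bar y=\infty$ otherwise. In the first case, embed the field $\Q(\bar y)$ in $\C$ and let $\alpha$ be the image of $\bar y$. In the second case, let $\alpha=\infty$.

We claim that if $R\in\Q(t)$ has no pole at $\alpha$, then $R(y)\in\cO$. Suppose first that $y\in\cO$, and write $R=u/v$ with $u,v\in\Q[t]$ and $v(\alpha)\neq0$. Then $u(y),v(y)\in\cO$, and $v(y)$ has the nonzero residue $v(\bar y)$. So $v(y)$ is a unit, and the claim follows. If $y\notin\cO$, then $1/y$ lies in $\cO$ and has residue $0$. The same argument then applies to $R(1/t)$, which has no pole at $0$.

By the claim, $x+R_i(y)$ and $x+R_j(y)$ lie in the same coset of $\cO^D$ whenever $i\sim_\alpha j$. So the indices $i$ for which $x+R_i(y)$ lies in a given coset form a union of classes of $\sim_\alpha$, and their number is even. Cancelling repeated points in pairs does not change this parity.
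\end{proof}

For a polynomial pattern $\bP$ and $z\in K^n$, denote $S_{\bP}(z):=[P_1(z)]+\dots+[P_r(z)]$.

\begin{lem}[Generic polynomial patterns]\label{generic}
Let $\bR$ be balanced, $\bP$ be a polynomial pattern, and $K$ be a field of characteristic zero. If $z_1,\dots,z_n\in K$ are algebraically independent over $\Q$, then $\ell_K(S_{\bP}(z))=\infty$.
\end{lem}

\begin{proof}
Let $\cO_0$ be the set of fractions $u(z)/v(z)$, where $u$ and $v\neq0$ are polynomials over $\Q$ whose total degrees satisfy $\deg u\leq\deg v$. This is a valuation ring of $\Q(z)$. It contains $\Q$, and it contains no non-constant polynomial in $z$. By Theorem \ref{chev}, there is a valuation ring $\cO$ of $K$ with $\cO\cap\Q(z)=\cO_0$. The points $P_1(z),\dots,P_r(z)$ then lie in distinct cosets of $\cO^D$. So some coset contains exactly one point of $S_{\bP}(z)$, and we are done by Lemma \ref{parity}.
\end{proof}

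\subsection{Passing to finite fields}

\begin{prop}[Polynomial patterns are rarely short]\label{rare}
Let $\bR$ be balanced, $\bP$ be a polynomial pattern, and $L\geq1$ be an integer. The proportion of $z\in\F_p^n$ with $\ell_{\F_p}(S_{\bP}(z))\leq L$ is $O_{\bR,\bP,L}(p^{-1})$.
\end{prop}

\begin{proof}
Over any field $K$, we have $\ell_K(S_{\bP}(z))\leq L$ if and only if the following holds for some $0\leq L'\leq L$: there exist $x_j\in K^D$ and admissible $y_j\in K$, $1\leq j\leq L'$, such that the list consisting of all the $P_i(z)$ and all the $x_j+R_i(y_j)$ can be divided into pairs of equal points. After clearing denominators, this is a first-order formula $\phi(z)$ in the language of rings, and $\phi$ does not depend on $K$.

Regard $z_1,\dots,z_n$ as constant symbols. By Lemma \ref{generic}, the following sentences have no common model:
\begin{itemize}
\item the field axioms, and $m\cdot1\neq0$ for all integers $m\geq1$;
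\item $\Phi(z)\neq0$ for all nonzero polynomials $\Phi$ with integer coefficients;
\item $\phi(z)$.
\end{itemize}
By the compactness theorem, finitely many of them have no common model. Let $\Phi_0$ be the product of the polynomials which occur among these. Then for all sufficiently large $p$, every $z\in\F_p^n$ satisfying $\phi(z)$ is a zero of $\Phi_0$. For large $p$ the polynomial $\Phi_0$ is nonzero modulo $p$, and so it has at most $\deg(\Phi_0)p^{n-1}$ zeros in $\F_p^n$.
\end{proof}

\section{Bounding three-term averages by Gowers norms}\label{s:calc}

This section explains why Definition \ref{cert} describes the method of \cite{HL}. It is not used in the proofs of Theorems \ref{main} and \ref{true}.

\begin{lem}[Rules for certificates]\label{rules}
Let $t>0$.
\begin{enumerate}[(i)]
\item If $P,P'$ are nonnegative expressions, then $\size(tP)=t\size(P)$,
$$\size(P+P')\leq\size(P)+\size(P')\quad\text{and}\quad\size(PP')\leq\size(P)\size(P').$$
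\item If $\Vert P\Vert\leq t$, then $\size(t-P)\leq2t$.
\item For all finite families of expressions $(P_b)_{b\in B}$ and $(Q_b)_{b\in B}$,
$$\size\bigl(t\E_bP_b^2+t^{-1}\E_bQ_b^2-2\E_bP_bQ_b\bigr)\leq2t\E_b\Vert P_b\Vert^2+2t^{-1}\E_b\Vert Q_b\Vert^2.$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows by rescaling, adding and multiplying certificates, since $\Vert QQ'\Vert\leq\Vert Q\Vert\Vert Q'\Vert$. For Part (ii), let $\sigma_S\in\{\pm1\}$ be the sign of $\widehat P(S)$. Since $(f^S)^2=1$, we have
$$t-P=(t-\Vert P\Vert)+\frac12\sum_S\vert\widehat P(S)\vert(1-\sigma_Sf^S)^2.$$
This certificate has size at most $t+\Vert P\Vert$. The expression in Part (iii) is equal to $\E_b(t^{1/2}P_b-t^{-1/2}Q_b)^2$.
\end{proof}

For expressions depending on $p$, write $P\preceq P'$ if $\size(P'-P)$ is bounded for all large $p$. By Part (i), this relation is transitive. A change of variables leaves an expression unchanged. Part (ii) allows us to apply the trivial bound, and to discard error terms such as those coming from point counts. Part (iii) is the Cauchy--Schwarz inequality, with the parameter $t$ left free.

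\begin{prop}[The argument of Hong and Lim as a certificate]\label{three}
Let $F,G\in\Q(y)$ be such that $1,F,G$ are linearly independent over $\Q$. For every $\e>0$ there exists $C>0$ such that
$$\Lambda_{(0,F,G)}(f)\preceq\e+C\Vert f\Vert_{U^2}^4.$$
\end{prop}

\begin{proof}
We follow \cite[Section 3]{HL}, working in physical space instead of frequency space. Denote $H:=F-G$, and write $F_i,G_i,H_i$ for the values at $y_i$. Let $t_1,t_2,t_3>0$ be constants to be chosen later. Set
$$Q_w:=p^{-1}\sum_yf(w-G(y))f(w+H(y)),\qquad\Lambda_0:=\E_wf(w)Q_w.$$
Then $\Vert Q_w\Vert\leq1$ and $\Vert\Lambda_{(0,F,G)}-\Lambda_0\Vert=O(p^{-1})$. By Lemma \ref{rules} (iii),
\begin{equation}\label{cs1}
2\Lambda_0\preceq t_1+t_1^{-1}\Lambda_1,\qquad\text{where }\Lambda_1:=\E_wQ_w^2.
\end{equation}
Substituting $u=w+H_1$ and $u'=w+H_2$, we have $\Lambda_1=\E_{u,u'}f(u)f(u')Q_{u,u'}$, where
$$Q_{u,u'}:=p^{-1}\sum_{y_1,y_2\colon H_1-H_2=u-u'}f(u-F_1)f(u'-F_2).$$
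Since $H$ is non-constant, $\Vert Q_{u,u'}\Vert=O(1)$. So
\begin{equation}\label{cs2}
2\Lambda_1\preceq t_2+t_2^{-1}\Lambda_2,\qquad\text{where }\Lambda_2:=\E_{u,u'}Q_{u,u'}^2.
\end{equation}

For $h\in\F_p^3$, let $\nu(h)$ be the number of $(y_1,\dots,y_4)$ with
$$H_1-H_2=H_3-H_4\quad\text{and}\quad h=(G_1-G_2,\ F_1-F_3,\ F_2-F_4).$$
Expanding the square and substituting $x=u-F_1$, we get
$$\Lambda_2=\E_h\nu(h)T_h,\qquad T_h:=\E_xf(x)f(x+h_1)f(x+h_2)f(x+h_1+h_3).$$
Every quadruple counted by $\nu(h)$ satisfies $G_3-G_4=h_1-h_2+h_3$. It follows that $\sum_h\nu(h)^2$ is the number of solutions of the system in Theorem \ref{roth}. Hence $\E_h\nu(h)^2\leq K$ for some $K=K(F,G)$, and so
\begin{equation}\label{cs3}
2\Lambda_2\preceq Kt_3+t_3^{-1}\E_hT_h^2.
\end{equation}

Finally, let $r_a:=\E_xf(x)f(x+a)$. Then $\E_hT_h^2=\E_ar_a^4$ and $\Vert f\Vert_{U^2}^4=\E_ar_a^2$. By Lemma \ref{rules} (i) and (ii), $\size(r_a^2(1-r_a^2))\leq2$. So $\E_hT_h^2\preceq\Vert f\Vert_{U^2}^4$. The conclusion follows from (\ref{cs1}), (\ref{cs2}) and (\ref{cs3}) by taking $t_1$, then $t_2$, and then $t_3$ sufficiently small.
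\end{proof}

\section{An almost positive functional}\label{s:pos}

In this section, we fix $\bR$ and $p$ and write $\ell=\ell_{\F_p}$. For $L\geq1$, define a linear functional on expressions by
$$\cE_L(P):=\sum_{S\colon\ell(S)\leq L}\widehat P(S).$$
If the rel ation $\ell(S+S')\leq L$ were transitive, then $\cE_L(Q^2)$ would be a sum of squares, with one square for each equivalence class. The next proposition says that for a given certificate, this is nearly true for some $L$ in a range which does not depend on $p$.

\begin{prop}[Almost positivity]\label{positive}
Let $P=\sum_jQ_j^2$ be a certificate of size at most $M$, and let $m\geq2$ be an integer. There exists $1\leq L\leq2^{m^3}$ such that $\cE_L(P)\geq-3M/m$.
\end{prop}

\begin{proof}
We may assume that each $Q_j$ is nonzero. Let $\mu_j$ be the probability measure on subsets of $G$ given by $\mu_j(S):=\vert\widehat{Q_j}(S)\vert/\Vert Q_j\Vert$, and let $\sigma_j(S)\in\{\pm1\}$ be the sign of $\widehat{Q_j}(S)$. For independent $S,S'$ with law $\mu_j$, denote
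$$\kappa_j(L):=\E\,\sigma_j(S)\sigma_j(S')\mathbf 1_{\ell(S+S')\leq L},\qquad
\eta_j(L):=\mathbb P\bigl(L<\ell(S+S')\leq2L\bigr).$$
Then $\cE_L(Q_j^2)=\Vert Q_j\Vert^2\kappa_j(L)$. The intervals $(2^i,2^{i+1}]$, $0\leq i<m^3$, are disjoint. So by the Pigeonhole Principle, there exists $L=2^i$ in this range such that
\begin{equation}\label{gap}
\sum_j\Vert Q_j\Vert^2\eta_j(L)\leq M/m^3.
\end{equation}

Fix this $L$ and an index $j$. Let $S_1,\dots,S_m$ be independent with law $\mu_j$, and set
$$W:=\sum_{a,b=1}^m\sigma_j(S_a)\sigma_j(S_b)\mathbf 1_{\ell(S_a+S_b)\leq L}.$$
Then $\E W=m+m(m-1)\kappa_j(L)$, and we always have $W\geq-m^2$.

Outside an event of probability at most $\binom m2\eta_j(L)$, none of the numbers $\ell(S_a+S_b)$ lies in $(L,2L]$. In this case the triangle inequality shows that the relation $\ell(S_a+S_b)\leq L$ is transitive on $\{1,\dots,m\}$. It is also reflexive and symmetric, and so
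$$W=\sum_{\text{classes }I}\Bigl(\sum_{a\in I}\sigma_j(S_a)\Bigr)^2\geq0.$$
Therefore $\E W\geq-m^2\binom m2\eta_j(L)$, which gives
$$\kappa_j(L)\geq-\frac1{m-1}-\frac{m^2}2\eta_j(L).$$
Multiplying by $\Vert Q_j\Vert^2$, summing over $j$ and using (\ref{gap}), we conclude that
$$\cE_L(P)\geq-\frac M{m-1}-\frac M{2m}\geq-\frac{3M}m.$$
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

By Example \ref{exstar}, Theorem \ref{main} is a special case of the following result.

\begin{thm}[Balanced progressions have no bounded certificates]\label{main2}
Let $\bR$ be balanced, $\bP_1,\dots,\bP_J$ be polynomial patterns, and $C,M,\e>0$. There exists $p_0$ such that for every prime $p>p_0$ and all weights $w_1,\dots,w_J$ bounded in absolute value by $C$, the expression
$$P(f):=1-\e+\sum_{j=1}^JN_{\bP_j,w_j}(f)-\Lambda_{\bR}(f)$$
has no certificate of size at most $M$.
\end{thm}

\begin{proof}
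Fix an integer $m\geq\max\{2,6M/\e\}$ and denote $L_0:=2^{m^3}$. Suppose that $P$ has a certificate of size at most $M$. By Proposition \ref{positive}, there exists $1\leq L\leq L_0$ such that
\begin{equation}\label{lower}
\cE_L(P)\geq-\e/2.
\end{equation}

We now evaluate $\cE_L(P)$ term by term. Since $\ell(\emptyset)=0$, we have $\cE_L(1)=1$. The expression $\Lambda_{\bR}$ is an average of monomials $f^S$ in which $S$ is a progression. Each such $S$ has length at most $1$, and so $\cE_L(\Lambda_{\bR})=1$. Finally, $N_{\bP_j,w_j}=\E_zw_j(z)f^{S_{\bP_j}(z)}$. So by Proposition \ref{rare},
$$\vert\cE_L(N_{\bP_j,w_j})\vert\leq C\,\E_z\mathbf 1_{\ell(S_{\bP_j}(z))\leq L_0}=O_{\bR,\bP_j,L_0}(Cp^{-1}).$$
Hence $\cE_L(P)=-\e+O(p^{-1})$, where the implied constant is independent of $p$, of the weights and of the certificate. This contradicts (\ref{lower}) when $p$ is large.
\end{proof}

\begin{rem}\label{longer}
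Gowers norm bounds are usually proved for $k+1$ different functions $f_0,\dots,f_k$. Setting some of them equal to $f$ and the others equal to $1$ sends monomials to monomials and preserves products. So it turns a certificate into a certificate of no larger size. Theorem \ref{main2} therefore applies to the multilinear average of any progression with a balanced sub-tuple, when the bound is in terms of a function belonging to that sub-tuple. Appending $y^2,y^3,\dots$ to $\bR_*$ gives linearly independent examples of every length at least $4$.
\end{rem}

\section{Proof of Theorem \ref{true}}\label{s:true}

Write $\bR_*=(R_0,\dots,R_3)$ and $Y:=\F_p\setminus\{\pm1\}$. We say that $(x,y)\in\F_p\times Y$ is \emph{bad} if $\prod_{i=0}^3f(x+R_i(y))=-1$. Let $\d(y)$ be the proportion of $x$ for which $(x,y)$ is bad, and let $\d:=\E_{y\in Y}\d(y)$. Then $\Lambda_{\bR_*}(f)=1-2\d$. If $\d\geq1/100$, there is nothing to prove. So we assume that $\d<1/100$, and show that $f$ is close to a constant.

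For $1\leq i\leq3$, the function $R_i$ takes each value at most twice on $Y$. Since $p\geq7$, for $y$ uniform in $Y$ we have
\begin{equation}\label{spread}
\mathbb P(R_i(y)=t)\leq\frac2{p-2}\leq\frac3p\quad\text{for all }t\in\F_p.
\end{equation}
Denote $V_y(x):=\prod_{i=1}^3f(x+R_i(y))$, and let $g(x)$ be a most frequent value of $V_y(x)$ over $y\in Y$. If $g(x)\neq f(x)$, then $(x,y)$ is bad for at least half of the $y\in Y$. So $f$ and $g$ differ on a set of density at most $2\d$.

\medskip
\textbf{Claim 1.} For every $x\in\F_p$, we have $\mathbb P(V_y(x)\neq g(x))\leq18\d$.

Let $y,y'$ be independent and uniform in $Y$. By (\ref{spread}), each of the six pairs $(x+R_i(y),y')$ and $(x+R_i(y'),y)$, $1\leq i\leq3$, is bad with probability at most $3\d$. If none of them is bad, then
$$V_y(x)=\prod_{i,j=1}^3f(x+R_i(y)+R_j(y'))=V_{y'}(x).$$
So $\mathbb P(V_y(x)=V_{y'}(x))\geq1-18\d$. This probability is at most the probability of the most frequent value, which proves the claim.

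\medskip
The average of $\d(y)+\d(-y)$ over $Y\setminus\{0\}$ is at most $2\d(p-2)/(p-3)\leq3\d$. Fix $y_0\in Y\setminus\{0\}$ with $\d(y_0)\leq3\d$ and $\d(-y_0)\leq3\d$.

\medskip
\textbf{Claim 2.} For every $x\in\F_p$ and $y'\in\{y_0,-y_0\}$, we have $\prod_{i=0}^3g(x+R_i(y'))=1$.

Let $y$ be uniform in $Y$. By Claim 1, the four equalities $g(x+R_i(y'))=V_y(x+R_i(y'))$, $0\leq i\leq3$, hold outside an event of probability at most $72\d$. By (\ref{spread}), none of the pairs $(x+R_j(y),y')$, $1\leq j\leq3$, is bad outside an event of probability at most $27\d$. Since $99\d<1$, some $y$ avoids both events. For this $y$,
$$\prod_{i=0}^3g(x+R_i(y'))=\prod_{j=1}^3\prod_{i=0}^3f(x+R_j(y)+R_i(y'))=1.$$
This proves the claim.

\medskip
Let $a=y_0$, $b=1/(y_0-1)$ and $c=1/(y_0+1)$, all of which are nonzero. Replacing $y_0$ by $-y_0$ changes $(a,b,c)$ to $(-a,-c,-b)$. So the progressions given by $(x,y_0)$ and by $(x+a+b+c,-y_0)$ are
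$$x,\ x+b+c,\ x+a+c,\ x+a+b\qquad\text{and}\qquad x+a+b+c,\ x+a,\ x+c,\ x+b.$$
Together they form a parallelepiped. Writing $\Delta_hu(x):=u(x)u(x+h)$, we deduce from Claim 2 that $\Delta_a\Delta_b\Delta_cg=1$ at every point.

Now let $u\colon\F_p\to\{\pm1\}$ and $h\neq0$, and suppose that $\Delta_hu$ is constant. Since $\prod_x\Delta_hu(x)=1$ and $p$ is odd, this constant is $1$. Since $h$ generates $\F_p$, it follows that $u$ is constant. Applying this three times, we see that $g$ is constant.

Therefore $\vert\E_xf(x)\vert\geq1-4\d\geq24/25$, and so $\Vert f\Vert_{U^1}^2>1/50$. Since $\Lambda_{\bR_*}(f)\leq1$, this completes the proof of Theorem \ref{true}.

\appendix

\section{Results from previous papers}\label{s:app}

\begin{thm}[Chevalley's extension theorem, see Section 3.1 of \cite{EP}]\label{chev}
Let $K_0\subseteq K$ be fields and $\cO_0$ be a valuation ring of $K_0$. There exists a valuation ring $\cO$ of $K$ with $\cO\cap K_0=\cO_0$.
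\end{thm}

\begin{thm}[Point count for the Roth variety, Section 4 of \cite{HL}]\label{roth}
Let $F,G\in\Q(y)$ be such that $1,F,G$ are linearly independent over $\Q$, and let $H=F-G$. Write $F_i,G_i,H_i$ for the values at $y_i$. For large $p$, the number of $(y_1,\dots,y_8)\in\F_p^8$ avoiding the poles of $F$ and $G$ and satisfying
\begin{gather*}
H_1-H_2=H_3-H_4,\qquad H_5-H_6=H_7-H_8,\\
F_1-F_3=F_5-F_7,\qquad F_2-F_4=F_6-F_8,\qquad G_3-G_4=G_7-G_8
\end{gather*}
is $O_{F,G}(p^3)$.
\end{thm}

\end{document}
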